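\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\frmm}{\mathfrak{m}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\uH}{\underline{H}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathbf{GL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{known}{Theorem}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

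\begin{document}

\title{Lapid's conjectures on parabolic Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x\leq w$ be permutations. Replacing each letter by a block of $m$ letters
gives a parabolic Kazhdan-Lusztig polynomial $\tP^{(m)}_{x,w}$, which appears in
character formulas for $p$-adic general linear groups. We prove Lapid's
conjecture that it is an explicit monomial when $P_{x,w}=1$, and also the
converse. The proof rests on a characterization of the smooth points of Schubert
varieties by the uniqueness of a subword. We then disprove Lapid's conjectural
formula for the degree of $\tP^{(m)}_{x,w}$, for every $m\geq2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-Archimedean local field, and fix a cuspidal representation of a
general linear group over $F$. A multisegment $\frmm$ then determines a standard
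module $\caI(\frmm)$, with Langlands quotient $L(\frmm)$. Choose integers
$a_1<\cdots<a_n\leq b_n<\cdots<b_1$ and, for $w$ in the symmetric group $S_n$, put
$\frmm_w=\sum_i[a_{w^{-1}(i)};b_i]$. In the Grothendieck group,
\[L(\frmm_w)=\sum_{x\leq w}(-1)^{l(w)-l(x)}P_{x,w}(1)\,\caI(\frmm_x),\]
where the $P_{x,w}$ are the Kazhdan-Lusztig polynomials (see \cite{LM18}, \S10).
For the longest element $w_0$, all the coefficients are signs. This is the
determinantal formula for ladder representations, due to Tadi\'c \cite{Tad95} and
to Lapid and M\'inguez \cite{LM14}. Renard \cite{Ren26} has recently lifted it to
a resolution by means of Jacquet modules.

Lapid and M\'inguez \cite{LM18} showed that the coefficients are all signs exactly
when $L(\frmm_w)\times L(\frmm_w)$ is irreducible. In that case $L(m\frmm_w)$ is
the $m$-th power of $L(\frmm_w)$, and this forces identities between
Kazhdan-Lusztig polynomials of $S_{mn}$. To write them, cut $\{1,\ldots,mn\}$ into
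$n$ consecutive blocks of size $m$. Let $Y\simeq S_m^n$ be the subgroup preserving
each block, and let $\tilde w\in S_{mn}$ be defined by $\tilde w(mi-j)=mw(i)-j$
for $0\leq j<m$. For $x\leq w$, set
\[\tP^{(m)}_{x,w}=\sum_{u\in Y}(-1)^{l(u)}P_{\tilde xu,\tilde w}
=q^{\binom m2(l(w)-l(x))}\,Q^{(m)}_{x,w}.\]
The first expression is a parabolic Kazhdan-Lusztig polynomial, and the second
equality defines a Laurent polynomial $Q^{(m)}_{x,w}$. Up to sign,
$\tP^{(m)}_{x,w}(1)$ is the coefficient of $\caI(m\frmm_x)$ in $L(m\frmm_w)$. In
the introduction of \cite{Lap18}, Lapid made two conjectures, supported by
computer calculations for small $m$ and $n$.

\begin{conj}[Lapid]\label{L1}
If $P_{x,w}=1$, then $Q^{(m)}_{x,w}=1$ for every $m$.
\end{conj}

\begin{conj}[Lapid]\label{L2} For all $x\leq w$ and all $m$:
\begin{enumerate}
\item[(a)] $Q^{(m)}_{x,w}$ is a polynomial with constant term $1$;
\item[(b)] $Q^{(m)}_{xs,w}=Q^{(m)}_{x,w}$ for every simple reflection $s$ with
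$ws<w$;
\item[(c)] $\deg Q^{(m)}_{x,w}=m\deg P_{x,w}$. In particular, $Q^{(m)}_{x,w}=1$ if
and only if $P_{x,w}=1$.
\end{enumerate}
\end{conj}

To our knowledge, the general results on Conjecture \ref{L1} are the following.

\begin{known}[Lapid-M\'inguez, Gurevich, Lapid]
Conjecture \ref{L1} holds in each of these two cases.

(i) There is a $213$-avoiding permutation $x_0\leq x$ with $P_{x_0,w}=1$
(\cite{LM18} for the value at $q=1$, and \cite{Gur21}).

(ii) The permutation $w$ is a product of distinct simple reflections
\cite{Lap18}.
\end{known}

The hypothesis in (i) allows one to attach to the pair an irreducible product of
representations, and it fails already for $x=1324$, $w=4231$. We prove the
conjecture for all pairs, together with its converse and with Conjecture
\ref{L2} (b).

\begin{thmA}\label{A} Let $x\leq w$ in $S_n$ and let $m\geq1$.

(i) The conditions $P_{x,w}=1$, $Q^{(m)}_{x,w}=1$ and $\tP^{(m)}_{x,w}(1)=1$ are
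equivalent.

(ii) If $s$ is a simple reflection with $ws<w$, then
$Q^{(m)}_{xs,w}=Q^{(m)}_{x,w}$.
\end{thmA}

Thus $\caI(m\frmm_x)$ has coefficient $\pm1$ in $L(m\frmm_w)$ if and only if the
Schubert variety $X_w$ is smooth at $x$. At singular points, the degree formula of
Conjecture \ref{L2} (c) turns out to be false.

\begin{thmA}\label{B} Let $n=N+2$ with $N\geq2$, and take, in one-line notation,
\[x=(1,3,4,\ldots,n-1,2,n),\qquad w=(3,4,\ldots,n,1,2).\]
Then $P_{x,w}=1+(N-1)q$. If $N>m^2$, then $Q^{(m)}_{x,w}$ has degree
$\binom{m+1}2$ and leading coefficient $\binom{N-1}{m^2}$. Moreover, for every
$N\geq2$,
\[Q^{(2)}_{x,w}=1+(N-1)q+\Big(N-1+\binom N3\Big)q^2+\binom{N-1}4q^3.\]
\end{thmA}

Hence Conjecture \ref{L2} fails for each $m\geq2$. For instance, if $x=1345627$
and $w=3456712$, then $P_{x,w}=1+4q$ and $Q^{(2)}_{x,w}=1+4q+14q^2+q^3$. The one
assertion that we leave undecided is Conjecture \ref{L2} (a) at singular points.
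In that direction we show only that $Q^{(m)}_{x,w}-1$ has non-negative
coefficients (Lemma \ref{lem:pos}).

\subsection*{Words which occur exactly once}
The proof of Theorem \ref{A} bears some resemblance to an argument in \cite{Ren26}. There, a
multiplicity is shown to be one by exhibiting a word which can be produced in only
one way. The count is made in a table, row after row, and the only alternatives to
be excluded run along monotone chains. We consider a single pair $(x,w)$,
with subwords in place of shuffles, and obtain the following criterion.

\begin{thmA}\label{C} Let $x\leq w$ in $S_n$. Then $P_{x,w}=1$ if and only if some
reduced word for $x^{-1}w_0$ has exactly one subword which is a reduced word for
$w^{-1}w_0$.
\end{thmA}

Here subwords are counted as sets of positions. When such a word is read from left
to right, each letter is either forced into the subword or forced out of it. We
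show in \S\ref{sec:blocks} that neither kind of step changes $Q^{(m)}$. No
statement of \cite{Ren26} is needed in the proofs. The table that we use is the
difference of two rank functions, a standard tool for singular loci \cite{BW03},
and its zeros at smooth points were studied by Lapid in \cite{Lap19}. The converse
implication in Theorem \ref{A} adapts the classical argument of Deodhar, Carrell
and Peterson \cite{Deo85,Car94}. Theorem \ref{B} is proved independently, by
Schubert calculus, in \S\ref{sec:schubert}.

\subsection*{On the use of artificial intelligence}
This paper was written by the AI system Claude (Anthropic). The proofs and the
examples have not been checked by computer.

\section{Notation and preliminaries}

\subsection{Conventions}
We write $s_j=(j,j+1)$, and $[a,b)$ for the set of integers $c$ with $a\leq c<b$.
Multiplying a permutation on the right by $(i,j)$ exchanges its entries at the
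positions $i$ and $j$. An \emph{ascent} of $x$ is an index $j$ with
$x(j)<x(j+1)$. We set $P_{x,w}=0$ if $x\not\leq w$.

For Hecke algebras over $\bbZ[v^{\pm1}]$ we follow \cite{Soe97}. Thus
$(H_s+v)(H_s-v^{-1})=0$, and the Kazhdan-Lusztig basis is
\[\uH_y=\sum_zh_{z,y}H_z,\qquad h_{z,y}=v^{l(y)-l(z)}P_{z,y}(v^{-2}).\]
If $ys<y$, then $\uH_yH_s=v^{-1}\uH_y$, and likewise on the left.

\subsection{Smooth pairs}
For $x\leq w$, let $T(x,w)$ be the set of pairs $(i,j)$, $i<j$, such that
$x<x\cdot(i,j)\leq w$. We call $(x,w)$ \emph{smooth} if $P_{x,w}=1$. The following
facts are classical.
\begin{itemize}
\item[(D)] (\cite{LS84,Deo85}) We have $|T(x,w)|\geq l(w)-l(x)$. Equality holds if
and only if $(x,w)$ is smooth, if and only if $X_w$ is non-singular at $x$. In
that case $(y,w)$ is smooth for all $y\in[x,w]$.
\item[(K1)] (\cite{KL79}, (2.3.g)) If $ws<w$, then $P_{xs,w}=P_{x,w}$. In
particular $x\leq w$ implies $xs\leq w$.
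\item[(K2)] If $xs>x$, $ws>w$ and $xs\not\leq w$, then $P_{xs,ws}=P_{x,w}$,
whether or not $x\leq w$. Indeed, all the other terms of the recursion
\cite{KL79}, (2.2.c), vanish.
\item[(J)] (\cite{Deo85,Car94}) We have $h_{z,y}'(1)=\sum_tP_{zt,y}(1)$, the sum
being over the reflections $t$ with $zt>z$.
\end{itemize}

\subsection{Restriction to a coset}
Let $K\subset S_M$ be the subgroup preserving each part of a partition of the set
$\{1,\ldots,M\}$. Numbering each part increasingly identifies $K$ with a product
of symmetric groups, whose Kazhdan-Lusztig polynomials we denote by $P^K$. Let
$y,y'\in S_M$, with $y$ increasing on each part.
\begin{itemize}
\item[(B)] There are integers $c_{z'}\geq0$, $z'\in K$, such that
\[P_{yz,y'}(1)=\sum_{z'\in K}c_{z'}P^K_{z,z'}(1)\qquad(z\in K).\]
This is the decomposition on which the proof of the main theorem of \cite{BiB03}
rests. It comes from Braden's hyperbolic localization theorem \cite{Bra03}.
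\end{itemize}
Suppose now that the parts are intervals. Define $c_{z'}(v)$ by
\begin{equation}\label{eq:coset}
\sum_{z\in K}h_{yz,y'}H_z=\sum_{z'\in K}c_{z'}(v)\uH_{z'}.
\end{equation}
\begin{itemize}
\item[(GH)] (\cite{GH07}, Theorem 3.2; this is the graded form of (B)) We have
$c_{z'}(v)\in\bbN[v^{\pm1}]$.
\item[(G)] (\cite{Gec03}, Proposition 3.3) Write $y'=y''z''$, with $z''\in K$ and
$y''$ minimal in $y''K$. If $c_{z'}(v)\neq0$, then $z'\leq_Lz''$ for the left
Kazhdan-Lusztig preorder of $K$.
\item[(RS)] (\cite{Gec06}, \S5) In a symmetric group, $z'\leq_Lz''$ implies that
the Robinson-Schensted shape of $z'$ is dominated by that of $z''$. In particular,
the longest increasing subsequence of $z'$ is no longer than that of $z''$.
\end{itemize}
Only the converse implication in Theorem \ref{A} uses (B), (GH) and (J).

\begin{example}[The running example]\label{ex:run}
We shall illustrate the argument with $x=23145$ and $w=34512$. Here $l(w)-l(x)=4$
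and
\[T(x,w)=\{(1,2),(2,4),(3,4),(4,5)\},\]
so the pair is smooth. The only $213$-avoiding permutation below $x$ is $\Id$, and
$w$ contains the pattern $3412$. So neither of the two known cases recalled in the
introduction applies.
\end{example}

\section{Rectangles and Bruhat order}\label{sec:table}

\subsection{The table of a pair}
For $y\in S_n$ and $0\leq a,b\leq n$, let $r_y(a,b)$ be the number of $i\leq a$
with $y(i)\leq b$. The \emph{table} of $(x,w)$ is the function $\tau=r_x-r_w$, in
which $a$ numbers the rows and $b$ the columns. Then $x\leq w$ if and only if
$\tau\geq0$ (\cite{BB05}, Theorem 2.1.5). Assume that this holds. A point is
\emph{tight} if $\tau$ vanishes there, and $\Omega$ denotes the set of the other
points. The columns $0$ and $n$ consist of tight points. Writing $[\ \cdot\ ]$ for
the truth value of a condition, we have
\begin{equation}\label{eq:step}
\tau(a,b)-\tau(a-1,b)=[x(a)\leq b]-[w(a)\leq b].
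\end{equation}

If $i<j$ and $x(i)<x(j)$, then $r_x-r_{x\cdot(i,j)}$ is the characteristic
function of the rectangle
\[R_x(i,j)=[i,j)\times[x(i),x(j)).\]
Therefore $(i,j)\in T(x,w)$ if and only if $R_x(i,j)\subset\Omega$. Conjugating $x$
and $w$ by $w_0$ preserves smoothness and replaces $\tau(a,b)$ by
$\tau(n-a,n-b)$. We call this symmetry the \emph{half-turn}.

\begin{lemma}\label{lem:corner} Let $(x,w)$ be smooth, and suppose that $(i,k)$ and
$(k,p)$ lie in $T(x,w)$. Then $\Omega$ contains at least one of the two corners
\[[i,k)\times[x(k),x(p)),\qquad [k,p)\times[x(i),x(k)).\]
\end{lemma}

\begin{proof}
Consider the torus of diagonal matrices whose entries of indices $x(i)$, $x(k)$,
$x(p)$ are equal. In the flag variety, the component of its fixed locus through
$x$ is the flag variety of $\GL_3$, with base point $x$. The intersection $Z$ of
this component with $X_w$ is the union of the Schubert cells indexed by the
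permutations $z$ of $\{i,k,p\}$ with $xz\leq w$.

The fixed locus of a torus in a smooth variety is smooth, so $Z$ is smooth at $x$.
Each irreducible component of $Z$ is a Schubert variety, and so contains $x$.
Hence $Z$ is irreducible. It contains both cells of dimension one, and therefore
also a cell of dimension two. So $y\leq w$ for a permutation $y$ which agrees with
$x$ except that its entries at $i,k,p$ are $x(p),x(i),x(k)$ or $x(k),x(p),x(i)$.
The function $r_x-r_y$ equals $1$ on the first corner in the first case, and on
the second corner in the second case. We conclude because $\tau\geq r_x-r_y$.
\end{proof}

\subsection{Blocked ascents}

\begin{defi} An ascent $j$ of $x$ is \emph{blocked} if $ws_j>w$ and $xs_j\leq w$.
\end{defi}

These are the ascents to which neither (K1) nor (K2) applies.

\begin{lemma}\label{lem:types} Let $(x,w)$ be smooth, and let $j$ be a blocked
ascent. Then $j$ is of at least one of the following types.
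\begin{itemize}
\item[(R)] There are $p>j+1$ and a tight point $(j,c)$ with $(j+1,p)\in T(x,w)$
and $x(j+1)\leq c<x(p)$.
\item[(L)] There are $i<j$ and a tight point $(j,c)$ with $(i,j)\in T(x,w)$ and
$x(i)\leq c<x(j)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (D), the set $T(x,ws_j)$ is larger than $T(x,w)$. Take $(i,p)$ in the first set
and not in the second. The tables of the two pairs differ only in the row $j$. So
$R_x(i,p)$ contains a tight point $(j,c)$ of $(x,w)$, and contains none in any
other row. Since $R_x(j,j+1)\subset\Omega$, either $c\geq x(j+1)$ or $c<x(j)$.

Suppose that $c\geq x(j+1)$. Then $x(j)\leq c$, and \eqref{eq:step} shows that
$(j-1,c)$ is tight. This forces $i=j$. Also $p>j+1$, because $x(p)>c$. The
rectangle $R_x(j+1,p)$ lies in $R_x(j,p)$ and avoids the row $j$, so it lies in
$\Omega$. Thus $j$ is of type (R). The case $c<x(j)$ is obtained by the half-turn,
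which exchanges the two types.
\end{proof}

\begin{example} For the pair of Example \ref{ex:run}, the interior of the table is
\[\begin{array}{c|cccc}
a\backslash b&1&2&3&4\\\hline
1&0&1&0&0\\
2&0&1&1&0\\
3&1&2&2&1\\
4&0&1&1&1
\end{array}\]
The ascent $1$ is blocked of type (R), with $p=4$ and $c=3$. The ascent $4$ is
blocked of type (L), with $i=3$ and $c=1$. The ascent $3$ is not blocked.
\end{example}

\subsection{The key lemma}

\begin{prop}[Key lemma]\label{prop:key} If $(x,w)$ is smooth and $x\neq w_0$, then
some ascent of $x$ is not blocked.
\end{prop}

\begin{proof}
Suppose that all the ascents are blocked. We attach widths to them, and show that
no width can be the largest.

\emph{Step 1: markings.} For an ascent $j$, let $\lambda_j<x(j)$ be maximal and
$\rho_j\geq x(j+1)$ be minimal such that $(j,\lambda_j)$ and $(j,\rho_j)$ are
tight. As $j$ is blocked, $(j,c)\in\Omega$ whenever $\lambda_j<c<\rho_j$.

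A \emph{right marking} is a pair $(j,y)$, where $j$ is an ascent of type (R) and
$y\in[x,w]$ satisfies
\[y(i)=x(i)\ \text{ for }i>j,\qquad\lambda_j<y(j)\leq x(j).\]
Its \emph{width} is $\rho_j-y(j)$. A \emph{left marking} is a pair $(j,y)$, where
$j$ is an ascent of type (L) and $y\in[x,w]$ satisfies
\[y(i)=x(i)\ \text{ for }i\leq j,\qquad x(j+1)\leq y(j+1)\leq\rho_j.\]
Its width is $y(j+1)-1-\lambda_j$. The half-turn exchanges the two notions and
preserves widths. By Lemma \ref{lem:types}, $(j,x)$ is a marking for every ascent
$j$. Choose a marking $(j,y)$ of maximal width. We may assume that it is a right
marking. Put $b=y(j)$ and $c=\rho_j$, so that the width is $c-b$.

\emph{Step 2: a rectangle below the row $j$.} Let $p$ be given by (R). By the
minimality of $\rho_j$, we have $x(j+1)\leq c<x(p)$. The pair $(y,w)$ is smooth,
and its table agrees with that of $(x,w)$ in the rows $a\geq j$. Hence $(j,j+1)$
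and $(j+1,p)$ lie in $T(y,w)$. Apply Lemma \ref{lem:corner} to them. The first
corner contains the tight point $(j,c)$, so the second corner
$[j+1,p)\times[b,x(j+1))$ lies in $\Omega$. Since $R_x(j+1,p)\subset\Omega$ as
well, we get
\begin{equation}\label{eq:box}
[j+1,p)\times[b,c+1)\subset\Omega.
\end{equation}

\emph{Step 3: a wider marking.} Since $x(j+1)\leq c<x(p)$, there is
$k\in[j+1,p)$ with $x(k)\leq c<x(k+1)$. Then $k$ is an ascent, $\rho_k>c$, and
$\lambda_k<b$ by \eqref{eq:box}. There are three cases.
\begin{itemize}
\item If $k$ is of type (L), then $(k,x)$ is a left marking, of width
$x(k+1)-1-\lambda_k>c-b$.
\item If $k$ is of type (R) and $x(k)\leq b$, then $(k,x)$ is a right marking, of
width $\rho_k-x(k)>c-b$.
\item If $k$ is of type (R) and $x(k)>b$, consider
$R_y(j,k)=[j,k)\times[b,x(k))$. Its row $j$ lies in $\Omega$ because
$\lambda_j<b$ and $x(k)\leq\rho_j$, and its other rows lie in $\Omega$ by
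\eqref{eq:box}. So $y'=y\cdot(j,k)$ belongs to $[x,w]$. As $y'(k)=b$, the pair
$(k,y')$ is a right marking, of width $\rho_k-b>c-b$.
\end{itemize}
Each case contradicts the choice of $(j,y)$.
\end{proof}

If $j$ is an ascent which is not blocked, and $s=s_j$, we define the
\emph{reduction} of $(x,w)$ at $j$ to be
\begin{equation}\label{eq:red}
(xs,w)\quad\text{if }ws<w,\qquad\qquad(xs,ws)\quad\text{if }xs\not\leq w.
\end{equation}
Exactly one of the two cases occurs, and $ws>w$ in the second. By (K1) and (K2),
reduction preserves the Kazhdan-Lusztig polynomial.

\begin{proof}[Proof of Theorem \ref{C}]
We use descending induction on $l(x)$, the case $x=w=w_0$ being clear. The reduced
words for $x^{-1}w_0$ are the words $(s,\mathbf s)$, where $xs>x$ and $\mathbf s$
is a reduced word for $(xs)^{-1}w_0$. Consider the subwords of $(s,\mathbf s)$
which are reduced words for $w^{-1}w_0$. Those which omit the first letter are the
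subwords of $\mathbf s$ counted for the pair $(xs,w)$, and they exist if and only
if $xs\leq w$. Those which use the first letter exist if and only if $ws>w$, and
they then correspond to the subwords of $\mathbf s$ counted for $(xs,ws)$.

So a blocked first letter gives at least two subwords, while any other first letter
gives the same number of subwords as for the reduction. The ``if'' part follows by
induction. The ``only if'' part follows by induction and Proposition
\ref{prop:key}.
\end{proof}

\section{Blocks, cells and proof of Theorem \ref{A}}\label{sec:blocks}

We now fix $m$ and show that both reductions \eqref{eq:red} preserve $Q^{(m)}$.

\subsection{Two adjacent blocks}
For $x\in S_n$, let $\varphi_x$ be the linear form on the Hecke algebra of
$S_{mn}$ which sends $H_{\tilde xu}$ to $(-v)^{l(u)}$ for $u\in Y$, and every
other $H_z$ to $0$. Since $l(\tilde xu)=m^2l(x)+l(u)$, we have
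\begin{equation}\label{eq:phi}
\varphi_x(\uH_{\tilde w})=v^{m(l(w)-l(x))}\,Q^{(m)}_{x,w}(v^{-2}).
\end{equation}
Conjugation by $\tilde x$ permutes the simple reflections $\sigma$ of $Y$. Hence
$\varphi_x(H_\sigma h)=\varphi_x(hH_\sigma)=-v\varphi_x(h)$ for all $h$. It follows
that $\varphi_x(\uH_z)=0$ unless $z$ is minimal in $YzY$.

Let $s=s_j$, and let $K\simeq S_{2m}\times S_m^{n-2}$ be the subgroup obtained from
$Y$ by merging the blocks $j$ and $j+1$. The minimal elements of the double cosets
of $Y$ in $K$ are the following elements of the factor $S_{2m}$, for
$0\leq r\leq m$:
\[z_r=(1,\ldots,m-r,\ m+1,\ldots,m+r,\ m-r+1,\ldots,m,\ m+r+1,\ldots,2m).\]
In particular $z_m=\tilde s$. We have
\begin{equation}\label{eq:rank2}
\varphi_{\Id}(\uH_{z_r})=v^r,\qquad\varphi_s(\uH_{z_r})=[r=m].
\end{equation}
The second equality is clear. As $z_r$ lies in a parabolic subgroup $S_{2r}$, the
first one says that $Q^{(r)}_{12,21}=1$. This is the case of a square in Brenti's
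formula \cite{Bre02}; it is also contained in case (ii) of the theorem recalled in
the introduction.

Suppose that $xs>x$, so that $\tilde x$ is minimal in $\tilde xK$. Write
\eqref{eq:coset} for $y=\tilde x$ and $y'=\tilde w$, and put $c_r=c_{z_r}(v)$.
Applying $\varphi_{\Id}$ and $\varphi_s$ to both sides gives
\begin{equation}\label{eq:two}
\varphi_x(\uH_{\tilde w})=\sum_{r=0}^mv^rc_r,\qquad
\varphi_{xs}(\uH_{\tilde w})=c_m.
\end{equation}

\subsection{The two reductions}

\begin{prop}\label{prop:descent} If $x\leq w$ and $ws<w$, then
$Q^{(m)}_{xs,w}=Q^{(m)}_{x,w}$.
\end{prop}

\begin{proof}
We may assume that $xs>x$. We have $\tilde w=\widetilde{ws}\,z_m$, and
$\widetilde{ws}$ is minimal in its coset modulo $K$. By (G), $c_r\neq0$ implies
$z_r\leq_Lz_m$. In $S_{2m}$, the longest increasing subsequence of $z_r$ has length
$2m-r$. So (RS) gives $c_r=0$ for $r<m$. By \eqref{eq:two},
$\varphi_x(\uH_{\tilde w})=v^m\varphi_{xs}(\uH_{\tilde w})$, and \eqref{eq:phi}
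gives the result.
\end{proof}

\begin{prop}\label{prop:tight} If $x\leq w$ and $xs\not\leq w$, then
$Q^{(m)}_{xs,ws}=Q^{(m)}_{x,w}$.
\end{prop}

\begin{proof}
Let $s=s_j$. We have $xs>x$ and $ws>w$, and there is a tight point $(j,c)$ with
$x(j)\leq c<x(j+1)$. Since $\tau\geq0$, formula \eqref{eq:step} for $a=j$ and
$a=j+1$ gives
\[w(j)\leq c<w(j+1),\qquad\tau(j-1,c)=0.\]
Call a letter \emph{small} if it is at most $mc$, and \emph{large} otherwise. Let
$u\in Y$. Both $u\tilde x$ and $\tilde w$ have small entries on the block $j$ and
large entries on the block $j+1$. They also have the same number of small entries
before the block $j$.

Multiply both permutations on the right by the $m^2$ letters of a reduced word for
$\tilde s$, one letter at a time. Let $(y,y')$ be the pair reached at some stage,
and let $\sigma=(a,a+1)$ be the next letter. Inside the two blocks, $y$ and $y'$
have their small entries at the same positions, so $r_y(a,mc)=r_{y'}(a,mc)$. In
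both of them, the entry at $a$ is small and the entry at $a+1$ is large. Thus
$y\sigma>y$, $y'\sigma>y'$ and $r_{y\sigma}(a,mc)<r_{y'}(a,mc)$, whence
$y\sigma\not\leq y'$. So (K2) applies at each stage, and
\[P_{u\widetilde{xs},\widetilde{ws}}=P_{u\tilde x,\tilde w}.\]
Take the alternating sum over $u$. Since $\tilde x$ and $\widetilde{xs}$ normalize
$Y$, we obtain $\tP^{(m)}_{xs,ws}=\tP^{(m)}_{x,w}$. The difference of the lengths
is the same for the two pairs.
\end{proof}

\subsection{End of the proof}
Theorem \ref{A} (ii) is Proposition \ref{prop:descent}. Let $(x,w)$ be smooth. By
Proposition \ref{prop:key}, successive reductions lead from $(x,w)$ through smooth
pairs to $(w_0,w_0)$. By Propositions \ref{prop:descent} and \ref{prop:tight}, we
get $Q^{(m)}_{x,w}=Q^{(m)}_{w_0,w_0}=1$. This proves Conjecture \ref{L1}.

\begin{example} Reducing the pair of Example \ref{ex:run} at $3,4,3,2,3,1,2,3$
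gives in turn
\begin{gather*}
(23415,34512),\ (23451,34521),\ (23541,34521),\ (25341,35421),\\
(25431,35421),\ (52431,53421),\ (54231,54321),\ (54321,54321).
\end{gather*}
The unique subword of Theorem \ref{C} is $(s_4,s_2,s_1,s_2)$, and
$\tP^{(m)}_{x,w}=q^{2m(m-1)}$.
\end{example}

For the converse we need two inequalities.

\begin{lemma}\label{lem:pos} For all $x\leq w$, we have
$Q^{(m)}_{x,w}-1\in\bbN[q^{\pm1}]$.
\end{lemma}

\begin{proof}
We use descending induction on $l(x)$. Let $xs>x$. If $xs\not\leq w$, apply
Proposition \ref{prop:tight}. Otherwise \eqref{eq:phi}, \eqref{eq:two} and (GH)
show that $Q^{(m)}_{x,w}-Q^{(m)}_{xs,w}$ has non-negative coefficients.
\end{proof}

\begin{lemma}\label{lem:der} Let $x\leq w$ and $f(v)=\varphi_x(\uH_{\tilde w})$.
Then $f'(1)\geq m\,|T(x,w)|$.
\end{lemma}

\begin{proof}
Write $p(z)=P_{\tilde xz,\tilde w}(1)$. By (J),
\[f'(1)=\sum_{u\in Y}(-1)^{l(u)}\Big(l(u)p(u)+
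\sum_{t\,:\,\tilde xut>\tilde xu}p(ut)\Big).\]
An element $u'\in Y$ can be written in exactly $l(u')$ ways as $ut$, with $t$ a
reflection of $Y$ and $ut>u$. So the terms with $t\in Y$ cancel the terms
$l(u)p(u)$. A transposition $t$ between the blocks $i<j$ satisfies
$\tilde xut>\tilde xu$ if and only if $x(i)<x(j)$. Hence
\begin{equation}\label{eq:sum}
f'(1)=\sum_{i<j,\ x(i)<x(j)}\Sigma_{ij}(p),\qquad
\Sigma_{ij}(p)=\sum_{u\in Y}\sum_t(-1)^{l(u)}p(ut),
\end{equation}
where $t$ runs through the transpositions between the blocks $i$ and $j$.

Fix such a pair $(i,j)$, and apply (B) to the subgroup
$K\simeq S_{2m}\times S_m^{n-2}$ obtained by merging these two blocks. The
computation leading to \eqref{eq:sum}, carried out in $K$, shows that the value of
$\Sigma_{ij}$ on the function $z\mapsto P^K_{z,z'}(1)$ is the derivative of
$\varphi_{\Id}(\uH_{z'})$ at $v=1$. By \eqref{eq:rank2}, this is $r$ if $z'=z_r$,
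and it is $0$ if $z'$ is none of the $z_r$. Therefore
\[\Sigma_{ij}(p)=\sum_{r=0}^mr\,c_{z_r}\geq m\,c_{z_m}\geq0.\]
If $(i,j)\in T(x,w)$, the second equality of \eqref{eq:rank2} gives
$c_{z_m}=\tP^{(m)}_{x\cdot(i,j),w}(1)$. This is at least $1$ by Lemma
\ref{lem:pos}.
\end{proof}

Suppose that $\tP^{(m)}_{x,w}(1)=1$. Then $Q^{(m)}_{x,w}=1$ by Lemma
\ref{lem:pos}, so $f(v)=v^{m(l(w)-l(x))}$. Lemma \ref{lem:der} gives
$|T(x,w)|\leq l(w)-l(x)$, and $P_{x,w}=1$ by (D). The proof of Theorem \ref{A} is
complete. \qed

\section{Schubert calculus and proof of Theorem \ref{B}}\label{sec:schubert}

Let $x$ and $w$ be as in Theorem \ref{B}, so that $l(w)-l(x)=N+1$. We express
$\tP^{(m)}_{x,w}$ as the multiplicity of a skyscraper sheaf on a space of
matrices, and we compute this multiplicity by inclusion and exclusion. In
\S\S\ref{ssec:slice}--\ref{ssec:mobius}, $q$ is a prime power and varieties are
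defined over $\bbF_q$.

\subsection{A space of matrices}\label{ssec:slice}
Decompose $\bbF_q^{mn}=V_1\oplus\cdots\oplus V_n$ according to the blocks. Put
\[F_b=V_1\oplus\cdots\oplus V_b,\qquad E=V_{N+1}\oplus V_{N+2},\qquad
S=\mathrm{Hom}(F_N,E).\]
Let $O\subset S$ be the set of maps $f$ with the following property: there is a
subspace $U\subset E$ of dimension $m$, transversal to $V_{N+1}$ and to $V_{N+2}$,
such that $f$ maps each of $V_1,\ldots,V_N$ onto $U$.

The Grothendieck group of constructible $\ell$-adic sheaves on $S$ has the simple
perverse sheaves as a basis. A class in this group is determined by its trace
functions over the finite extensions of $\bbF_q$ (\cite{Lau87}, Th\'eor\`eme
1.1.2), and we identify it with them. Let $\kappa$ be the additive form which
sends a simple perverse sheaf supported at $0$ to its Frobenius trace, and all the
other simple perverse sheaves to zero.

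\begin{lemma}\label{lem:slice}
We have $\kappa(1_O)=(-1)^{m(N+1)}\tP^{(m)}_{x,w}(q)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the longest element of $S_{mn}$. Then $y_0=\omega\tilde w$ is the
longest element of $S_{mN}\times S_{2m}$, and $f\mapsto(1+f)y_0$ identifies $S$
with the opposite Schubert cell through $y_0$. In the flag attached to $f$, the
subspace $G_a$ of dimension $ma$ is given by
\[G_a=(1+f)(V_{N-a+1}\oplus\cdots\oplus V_N)\quad(a\leq N),\qquad
G_{N+1}=G_N\oplus V_{N+2}.\]
Write $f=(f_1,f_2)$ according to the decomposition of $E$. The intersection
$G_{N+1}\cap F_{N+1}$ always has dimension $mN$. In the other cases,
$G_a\cap F_b$ is isomorphic to the kernel of
\begin{itemize}
\item $f$ on $V_{N-a+1}\oplus\cdots\oplus V_b$, if $a,b\leq N$;
\item $f_2$ on $V_{N-a+1}\oplus\cdots\oplus V_N$, if $a\leq N$ and $b=N+1$;
\item $f_1$ on $F_b$, if $a=N+1$ and $b\leq N$.
\end{itemize}
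Now $w_0x=(n,N,N-1,\ldots,2,N+1,1)$. So $\dim(G_a\cap F_b)=m\,r_{w_0x}(a,b)$ for
all $a,b$ if and only if each of the maps above whose source is non-zero has rank
$m$. This condition defines $O$. Thus $O$ is the intersection of $S$ with the
union of the Schubert cells $C_{\omega\tilde xu}$, $u\in Y$.

By \cite{KL80}, the intersection complex of $X_y$ has trace function
$\iota_y=\sum_zP_{z,y}(q)1_{C_z}$. By \cite{KL79}, Theorem 3.1,
\[1_{C_z}=\sum_y(-1)^{l(z)-l(y)}P_{\omega z,\omega y}(q)\,\iota_y.\]
The cell $S$ is a transversal slice at $y_0$. So $\iota_y$ restricts to the
intersection complex of $X_y\cap S$. This variety is $\{0\}$ if $y=y_0$, and
otherwise it is empty or of positive dimension. Hence $\kappa$ extracts the
coefficient of $\iota_{y_0}$. It remains to sum over $z=\omega\tilde xu$.
\end{proof}

\subsection{Inclusion and exclusion}\label{ssec:mobius}
For $\mathbf r=(r_1,\ldots,r_n)\in\{0,\ldots,m\}^n$, let $B_{\mathbf r}$ be the
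variety of tuples $(U,K_1,\ldots,K_n)$ of subspaces of $E$ such that
\[\dim U=m,\quad\dim K_j=r_j,\quad K_j\subset U,\quad
K_{N+1}\subset V_{N+1},\quad K_{N+2}\subset V_{N+2}.\]
Choosing first $K_{N+1}$ and $K_{N+2}$, then $U$, then the other $K_j$, we see
that it is a tower of Grassmann bundles. Let $\caV_{\mathbf r}$ be the vector
bundle $\bigoplus_{j\leq N}\mathrm{Hom}(V_j,K_j)$ on $B_{\mathbf r}$, with Euler
class $e_{\mathbf r}$. Let $A_{\mathbf r}(q)$ be the Poincar\'e polynomial of
$H^*(B_{\mathbf r})/\mathrm{Ann}(e_{\mathbf r})$, the degree $2i$ being recorded by
$q^i$. If $e_{\mathbf r}\neq0$, Poincar\'e duality shows that $A_{\mathbf r}$ is
monic of degree
\begin{equation}\label{eq:dim}
\dim B_{\mathbf r}-\mathrm{rk}\,\caV_{\mathbf r}=m^2-\sum_{j=1}^nr_j^2.
\end{equation}

\begin{prop}\label{prop:formula} With $|\mathbf r|=\sum_jr_j$, we have
\begin{equation}\label{eq:formula}
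q^{\binom m2}Q^{(m)}_{x,w}=\sum_{\mathbf r}(-1)^{m+|\mathbf r|}\,
q^{\sum_{j\leq N}\binom{r_j+1}2+\sum_{j>N}\binom{r_j}2}A_{\mathbf r}(q).
\end{equation}
\end{prop}

\begin{proof}
Put $\mu(k)=(-1)^kq^{\binom k2}$. For a subspace $U\subset E$ of dimension $m$,
M\"obius inversion in the lattice of subspaces gives
\begin{align*}
[f(V_j)=U]&=\sum_{f(V_j)\subset K\subset U}\mu(m-\dim K)&&(j\leq N),\\
[U\cap V_j=0]&=\sum_{K\subset U\cap V_j}\mu(\dim K)&&(j>N).
\end{align*}
Multiply these $n$ identities and sum over $U$. If
$\pi_{\mathbf r}:\caV_{\mathbf r}\to S$ is the natural proper map, we find
\[1_O=\sum_{\mathbf r}\ \prod_{j\leq N}\mu(m-r_j)\prod_{j>N}\mu(r_j)\cdot
\pi_{\mathbf r*}1.\]

We compute $\kappa(\pi_{\mathbf r*}1)$ through an intersection form, as in
\cite{dCM05}. By the decomposition theorem \cite{BBD82}, the direct image of the
constant sheaf is, over $\overline{\bbF}_q$, a sum of shifted simple perverse
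sheaves. Consider the map from the cohomology of its costalk at $0$ to that of its
stalk at $0$. This map is bijective on the summands supported at $0$, and it
vanishes on the others for reasons of degree. Since $\pi_{\mathbf r}^{-1}(0)$ is
the zero section, the map is the multiplication by $e_{\mathbf r}$ on
$H^*(B_{\mathbf r})$. Frobenius acts by $q^i$ on $H^{2i}(B_{\mathbf r})$, so
\[\kappa(\pi_{\mathbf r*}1)=q^{m(r_1+\cdots+r_N)}A_{\mathbf r}(q).\]
Now use Lemma \ref{lem:slice} and the identity
$\binom{m-r}2+mr=\binom m2+\binom{r+1}2$. The polynomials $A_{\mathbf r}$ are given
by Schubert calculus and do not depend on the field, so \eqref{eq:formula} is an
identity of Laurent polynomials.
\end{proof}

\subsection{End of the proof}
We compute the $A_{\mathbf r}$ over $\bbC$. For $j\leq N$, choose general linear
maps $E\to V_j$, and let $E_j$ be their kernels. Put $E_j=V_j$ for $j>N$. These
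maps define a general section of the globally generated bundle
$\caV_{\mathbf r}^\vee$. Its zero scheme is
\[Z_{\mathbf r}=\{(U,K_1,\ldots,K_n):K_j\subset U\cap E_j\text{ for all }j\},\]
and it is empty or smooth of dimension \eqref{eq:dim}. Thus $A_{\mathbf r}$ is the
Poincar\'e polynomial of the image of $H^*(B_{\mathbf r})$ in
$H^*(Z_{\mathbf r})$, taken modulo the radical of the intersection pairing.

\emph{The leading term.} By \eqref{eq:dim}, a non-zero term of \eqref{eq:formula}
has degree
\[m^2-\sum_{j\leq N}\binom{r_j}2-\sum_{j>N}\binom{r_j+1}2.\]
This is at most $m^2$, with equality exactly when $r_j\leq1$ for $j\leq N$ and
$r_j=0$ for $j>N$. For such an $\mathbf r$, we have $A_{\mathbf r}=0$ if
$|\mathbf r|>m^2$. If $|\mathbf r|\leq m^2$, then $Z_{\mathbf r}$ maps onto an
intersection of $|\mathbf r|$ ample divisors in the Grassmannian of $m$-planes in
$E$, which has dimension $m^2$. So $Z_{\mathbf r}$ is not empty, and
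$e_{\mathbf r}\neq0$. The coefficient of $q^{m^2}$ in \eqref{eq:formula} is
therefore
\[(-1)^m\sum_{k=0}^{m^2}(-1)^k\binom Nk=\binom{N-1}{m^2}.\]
As $m^2-\binom m2=\binom{m+1}2$, this gives the degree and the leading coefficient
of $Q^{(m)}_{x,w}$ when $N>m^2$.

\emph{The case $m=1$.} Here $Z_{\mathbf r}$ is $\bbP^1$ for $|\mathbf r|=0$, a
point for $|\mathbf r|=1$, and empty otherwise. Hence
$P_{x,w}=-(1+q)+2+Nq=1+(N-1)q$.

\emph{The case $m=2$.} If some $r_j$ equals $2$, then $Z_{\mathbf r}$ is a point
when the other $r_i$ vanish, and it is empty otherwise. These terms contribute
$2q+Nq^3$. If all the $r_j$ are at most $1$, then $Z_{\mathbf r}$ parametrizes the
lines of $\bbP^3$ meeting $k=|\mathbf r|$ general lines, together with a point of
intersection on each. It is empty for $k>4$, and otherwise it is as follows.
\[\begin{array}{c|l|l}
k&Z_{\mathbf r}&A_{\mathbf r}=:A_k\\\hline
0&\mathrm{Gr}(2,4)&1+q+2q^2+q^3+q^4\\
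1&\text{a $\bbP^2$-bundle over $\bbP^1$}&1+2q+2q^2+q^3\\
2&\bbP^1\times\bbP^1&1+2q+q^2\\
3&\bbP^1&1+q\\
4&\text{two points}&1
\end{array}\]
For $k\leq3$, the Chern classes of $U$ and of the $K_j$ generate
$H^*(Z_{\mathbf r})$. For $k=4$, the image of $H^*(B_{\mathbf r})$ consists of the
constants. This gives the last column. Formula \eqref{eq:formula} now reads
\[q\,Q^{(2)}_{x,w}=2q+Nq^3+\sum_{k=0}^4(-1)^k
\Big(\tbinom Nkq^k+2\tbinom N{k-1}q^{k-1}+\tbinom N{k-2}q^{k-2}\Big)A_k.\]
The coefficients of $1,q,q^2,q^3,q^4$ on the right are
\[0,\qquad1,\qquad N-1,\qquad N-1+\binom N3,\qquad\binom{N-1}4.\]
This completes the proof of Theorem \ref{B}. \qed

\end{document}
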